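\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{observation}[theorem]{Observation}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\E}{\mathbb{E}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\OPT}{\mathrm{OPT}}
\newcommand{\cost}{\mathrm{cost}}
\newcommand{\Ram}{\mathrm{Ram}}

\title{Online Joint Replenishment with Submodular Costs\\ Has No Constant Competitive Ratio}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In online joint replenishment, requests for items arrive over time and must be served by their deadlines, and ordering a set $S$ of items costs $f(S)$. Constant competitive ratios are known for several families of submodular costs, while the known superconstant lower bounds use costs that are not submodular. We prove that submodularity does not suffice for a constant ratio. On $n$ items, there is a coverage function for which every randomized online algorithm has competitive ratio $\Omega(\sqrt{\log\log^* n})$ against an oblivious adversary. The algorithm knows the cost function, learns each deadline when the request arrives, and has unlimited computing power. The same bound holds when the cost is the rank function of a transversal matroid, and when deadlines are replaced by linear delay costs.
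\end{abstract}

\section{Introduction}

Ordering several items together is often cheaper than ordering them one by one, so it pays to let requests wait and serve them in batches. The \emph{joint replenishment problem} models this tradeoff. There is a set $U$ of $n$ items and a monotone cost function $f\colon 2^U\to\mathbb{R}_{\ge0}$ with $f(\emptyset)=0$. Each request names an item and has a release time and a deadline. An order for a set $S\subseteq U$ costs $f(S)$ and serves all pending requests for items of $S$. The goal is to meet all deadlines at minimum total cost. An online algorithm knows $f$ from the start and sees each request, including its deadline, at its release time. In the variant with \emph{delay}, there are no deadlines, and waiting times are added to the cost.

For simple cost functions, the problem is well understood. A single item with delay is the TCP acknowledgment problem, which has a $2$-competitive algorithm~\cite{DGS01}. In the classical joint replenishment problem, an order costs a joint fee plus a fee for each item. Here the ratios $2$ for deadlines~\cite{BBC14} and $3$ for delay~\cite{BKL13} are achievable. Chen, Khatkar, and Umboh~\cite{CKU22} obtained a constant ratio when the joint fee is a concave function of the total weight of the ordered items. In multi-level aggregation, the items are the nodes of a rooted tree of depth $D$, and an order pays for the subtree that connects it to the root. This problem has $O(D)$-competitive algorithms~\cite{BFNT17,ACKPZ26}.

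For arbitrary subadditive costs, there are algorithms with logarithmic ratios~\cite{CPSV18,AT20}, and a constant ratio is impossible. Azar, Chiplunkar, Kutten, and Touitou~\cite{ACKT20} proved a lower bound of $\Omega(\sqrt{\log n})$ when $f(S)$ is the cost of a cheapest set cover of $S$, and Touitou~\cite{Tou21} made this bound nearly logarithmic.

The two groups of results are separated by submodularity, the usual formalization of economies of scale. The joint-fee, concave, and tree costs above are all submodular, whereas the cost of a cheapest set cover is not. Joint replenishment with general submodular costs has received much attention offline~\cite{CELS16,NS16,BO20,LPZ26}. Online, the largest lower bound we know of for a submodular cost is $4$, which holds for deterministic aggregation on a path~\cite{BBB21}. This left open whether every submodular cost admits a competitive ratio bounded by an absolute constant.

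\subsection{Our Results}

We show that no such constant exists, already for coverage functions. In a \emph{coverage function}, each item uses a set of resources, each resource has a nonnegative weight, and $f(S)$ is the total weight of the resources used by at least one item of $S$. Coverage functions are monotone and submodular. We write $\cost_f(A,I)$ for the cost of an algorithm $A$ on a set $I$ of requests and $\OPT_f(I)$ for the optimal cost.

\begin{theorem}\label{thm:main}
Given $\rho\ge1$, one can choose a coverage function $f$ and a finitely supported distribution $\cD$ of request sets so that
\[
  \E_{I\sim\cD}[\cost_f(A,I)]\;\ge\;\rho\cdot\E_{I\sim\cD}[\OPT_f(I)]\;>\;0
\]
for all deterministic online algorithms $A$. Consequently, the randomized competitive ratio of submodular joint replenishment with deadlines is unbounded, even against an oblivious adversary.
\end{theorem}

The proof uses Ramsey's theorem, so the instances are large and the ratio grows slowly with their size. Below, $\log^*$ is the iterated binary logarithm.

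\begin{theorem}\label{thm:quant}
For all sufficiently large $n$, there is a coverage function with at most $n$ items and at most $n$ resources, each of weight $1$, on which every randomized online algorithm has competitive ratio $\Omega(\sqrt{\log\log^* n})$. This holds on inputs with at most $n$ requests whose release times and deadlines lie in $\{1,\dots,n\}$.
\end{theorem}

The lower bound carries over to matroid rank functions, in which every marginal cost is $0$ or $1$.

\begin{theorem}\label{thm:matroid}
For all sufficiently large $n$, there is a transversal matroid on at most $n$ items such that, with its rank function as the cost, every randomized online algorithm has competitive ratio $\Omega(\sqrt{\log\log^* n})$.
\end{theorem}

It also does not depend on hard deadlines.

\begin{theorem}\label{thm:delay}
Suppose that requests have no deadlines and instead cost one unit per unit of waiting time. The randomized competitive ratio on $n$ items is still $\Omega(\sqrt{\log\log^* n})$, both for coverage functions and for rank functions of transversal matroids.
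\end{theorem}

These results decide whether a constant ratio is possible, but they leave a wide gap to the upper bounds. They also do not apply to multi-level aggregation, because our resources do not form a laminar family.

\subsection{Technical Overview}

We describe the construction for an integer parameter $r$. The resulting lower bound is $\Omega(r)$.

\paragraph{Hiding the last request.}
Suppose that all items use one \emph{shared} resource of weight $1$, and each item also has a light \emph{private} resource. An item comes with a sequence of \emph{tokens}, and each token belongs to many items. Every token is a \emph{winner} with a small probability. The item is requested whenever one of its tokens turns out to be a winner, which happens $r$ times in expectation. All its requests have the same deadline. An offline schedule orders the item at its last request. It pays each private resource at most once, and it pays the shared resource at most once per winner. An online algorithm cannot recognize the last request. If it serves requests promptly, it pays the private resources about $r$ times. If it skips a request and no further one arrives, it needs an extra order.

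\paragraph{Levels.}
One family of such items causes little harm, since few extra orders suffice. We superimpose $k=r^2$ families, called \emph{levels}, that have the same winners but need different extra orders. A token tosses $k$ fair coins at $k$ different times, its \emph{dates}, and wins if all of them show heads. An item of level $i$ is requested only if all its tokens have survived $i$ tosses. When the algorithm skips a request for such an item, the later tokens of the item have not yet tossed coin $i+1$. For some skipped items, all these tokens then fail.

Assume for now that an item can be ordered only near the dates of its own tokens. Serving the skipped items then requires orders at many tokens that fail exactly at toss $i+1$, and these tokens differ from level to level. Let $h$ be the expected number of winners. We choose the private weights so that each level costs the offline schedule at most $h/k$. Each level then costs the algorithm $\Omega(h/r)$, whether it serves promptly or skips. In total, the algorithm pays $\Omega(rh)$ and the offline schedule at most $2h$.

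\paragraph{Confinement.}
The assumption is false for a single shared resource. One order at a well-chosen time serves a whole batch of skipped items, whether or not this time is one of their dates. We therefore lay out the construction on every set $B$ of $N$ times in a long horizon, where $N$ is the number of dates in one copy. Each copy has its own shared resource, but an item is determined by its dates and so belongs to many copies. A time that suits one of these copies is useless in others. Ramsey's theorem turns this into a precise statement. For every randomized algorithm, there is a copy in which each item is, with high probability, ordered only near its own dates.

\paragraph{Combining the copies.}
The copy found in this way depends on the algorithm. However, the requests and the offline schedule are the same for all copies. The minimax theorem therefore provides one weighted sum of the cost functions that is hard for all algorithms, including those that know the weights.

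\paragraph{Comparison with earlier lower bounds.}
Requesting an item again in order to waste an earlier service is a device from the lower bound for set cover with delay~\cite{ACKT20}. Repeatedly halving a set of candidates is familiar from online set cover~\cite{AAABN09}. Those constructions rely on the algorithm choosing the wrong set for an element. A coverage function offers no such choice, since an item always uses the same resources, and we make the algorithm choose the wrong time instead. Using Ramsey's theorem to make an algorithm depend only on the order of its input goes back to Yao~\cite{Yao81}. Our coloring by probabilities is closest to the argument of Alon, Livni, Malliaris, and Moran~\cite{ALMM19} for privately learning thresholds. The underlying difficulty of agreeing on a time inside a window resembles the interior point problem of Bun, Nissim, Stemmer, and Vadhan~\cite{BNSV15}.

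\subsection{Further Related Work}

Offline, Cheung, Elmachtoub, Levi, and Shmoys~\cite{CELS16} gave constant-factor approximations for tree, laminar, and cardinality costs. For general submodular costs and $T$ time periods, Bosman and Olver~\cite{BO20} achieved the factor $O(\log\log\min\{n,T\})$, improving on Nagarajan and Shi~\cite{NS16}. Our lower bound concerns missing information rather than computation, and it is independent of the offline approximability.

Online multi-level aggregation was introduced by Bienkowski et al.~\cite{BBB20}. Besides the bounds in terms of the depth, there is a bound for deadlines that is linear in the caterpillar dimension of the tree~\cite{TL25}. If deadlines stay hidden until they expire, even classical joint replenishment has randomized competitive ratio $\Omega(\sqrt n)$~\cite{LUX23}; see~\cite{ELP24} for algorithms in that model. If each order pays only for the longest waiting time among its requests, then ratio $2$ is achievable for all monotone subadditive costs~\cite{LRLT26}.

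\section{Preliminaries}\label{sec:prelim}

Let $[T]=\{1,\dots,T\}$. A \emph{request} is a triple $(a,t,d)$ of an item $a\in U$, a release time $t$, and a deadline $d\ge t$. An \emph{instance} is a finite set of requests. A \emph{schedule} is a finite set of \emph{orders}, each consisting of a time and a set of items, such that for every request $(a,t,d)$ some order with time in $[t,d]$ contains $a$. A request is \emph{pending} from its release until the first such order. The \emph{$f$-cost} of a schedule is the sum of $f(S)$ over the sets $S$ of its orders. All cost functions in this paper are monotone and submodular with $f(\emptyset)=0$, and hence subadditive.

The orders that a deterministic online algorithm places up to time $t$ depend only on $f$ and on the requests released up to time $t$. A randomized online algorithm draws a deterministic one independently of the instance. It is \emph{$\rho$-competitive} if its expected cost on each instance $I$ is at most $\rho\cdot\OPT_f(I)$.

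Let $\cD$ be a finitely supported distribution of instances whose release times and deadlines lie in $[T]$. A \emph{policy} for $\cD$ is a deterministic online algorithm, restricted to the support of $\cD$, that places at most one order at each time in $[T]$, places no other orders, and orders only items with a pending request. A \emph{random policy} is a probability distribution over policies. The set of policies is finite, and its definition does not involve a cost function.

\begin{observation}\label{obs:policy}
For every cost function $f$ and deterministic online algorithm $A$, there is a policy whose $f$-cost is at most that of $A$ on every instance in the support of $\cD$.
\end{observation}

\begin{proof}
At time $t\in[T]$, simulate $A$ on $[t,t+1)$, during which nothing arrives after time $t$. Take the union of its orders, remove the items without a pending request, and order the rest. Since release times and deadlines are integers, every request is served in time. Subadditivity and monotonicity bound the cost.
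\end{proof}

We use von Neumann's minimax theorem for finite zero-sum games and the following form of Ramsey's theorem.

\begin{theorem}[Ramsey~\cite{Ram30}; Erd\H{o}s and Rado~\cite{ER52}]\label{thm:ramsey}
For integers $\ell\ge u\ge1$, there is an integer $\Ram(u,\ell)$ with the following property. If the $u$-element subsets of a set of at least $\Ram(u,\ell)$ elements are colored with two colors, then there are $\ell$ elements all of whose $u$-element subsets have the same color. Moreover, $\log^*\Ram(u,\ell)\le\log^*\ell+O(u)$.
\end{theorem}

\section{Hard Families of Cost Functions}\label{sec:hard}

It is easier to choose the cost function after the algorithm than before it. This section shows that we may do so, provided that one offline schedule is good for all functions among which we choose.

\begin{definition}\label{def:hard}
Let $\cD$ be a distribution as in Section~\ref{sec:prelim}, and let $c>0$. A finite family $(f_B)_{B\in\cB}$ of coverage functions on $U$ is \emph{$c$-hard} for $\cD$ if there is a number $\lambda>0$ such that the following conditions hold.
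\begin{enumerate}[(i)]
\item\label{it:offline} One can assign a schedule to each instance in the support of $\cD$ so that the expected $f_B$-cost of this schedule is at most $\lambda$ for every $B\in\cB$.
\item\label{it:online} For every random policy, there is some $B\in\cB$ for which its expected $f_B$-cost is at least $c\lambda$.
\end{enumerate}
\end{definition}

\begin{lemma}[Combining]\label{lem:combine}
Let $(f_B)_{B\in\cB}$ be $c$-hard for $\cD$. There are nonnegative integers $\nu_B$ with $\sum_B\nu_B\le2|\cB|$ such that the coverage function $f=\sum_B\nu_Bf_B$ satisfies
\[
  \E_{I\sim\cD}[\cost_f(A,I)]\;\ge\;\frac c2\cdot\E_{I\sim\cD}[\OPT_f(I)]\;>\;0
\]
for every deterministic online algorithm $A$.
\end{lemma}

\begin{proof}
Consider the finite zero-sum game in which one player picks a policy, the other picks $B\in\cB$, and the first pays the expected $f_B$-cost of the policy. By condition~\ref{it:online}, its value is at least $c\lambda$. The minimax theorem gives a distribution $\mu$ on $\cB$ against which every policy pays at least $c\lambda$.

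Set $\nu_B=\lceil|\cB|\mu_B\rceil$, so that $\sum_B\nu_B\le2|\cB|$. The function $f$ is a coverage function on the disjoint union of the resource sets. Every policy has expected $f$-cost at least $|\cB|c\lambda$, and by Observation~\ref{obs:policy} so does $A$. Condition~\ref{it:offline} gives $\E[\OPT_f(I)]\le2|\cB|\lambda$, which proves the first inequality.

Policies have positive expected cost and order only requested items. Hence some item $a$ with $f(\{a\})>0$ is requested with positive probability, and $\E[\OPT_f(I)]>0$.
\end{proof}

Section~\ref{sec:construction} proves that arbitrarily hard families exist.

\begin{theorem}\label{thm:hard}
For every integer $r\ge2$, there are a distribution $\cD$ and a family of coverage functions that is $(r/44)$-hard for $\cD$.
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Apply Lemma~\ref{lem:combine} to the family of Theorem~\ref{thm:hard} with $r=\lceil88\rho\rceil$. This gives the stated inequality. Averaging it over the random choices of a randomized algorithm shows that its expected cost on $\cD$ is at least $\rho\cdot\E[\OPT_f(I)]>0$. The algorithm is therefore not $\rho'$-competitive for any $\rho'<\rho$.
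\end{proof}

\section{Constructing Hard Families}\label{sec:construction}

Fix an integer $r\ge2$ and set
\[
  k=r^2,\qquad b_i=r\,2^{k-i}\quad(0\le i<k),\qquad m=kb_0,\qquad
  \delta=2^{-m-3},\qquad M=m^4/\delta .
\]
The horizon $T$ is chosen in Lemma~\ref{lem:confine}.

\subsection{Items and Requests}\label{sec:requests}

A \emph{token} is a $k$-element subset $g=\{g(1)<\dots<g(k)\}$ of $[T]$. Every token has $k$ fair coins, and the \emph{date} of its $j$th coin is $g(j)$. All coins of all tokens are independent. The \emph{score} $\sigma(g)\in\{0,\dots,k\}$ is the largest $j$ such that the first $j$ coins of $g$ show heads. A token of score $k$ is a \emph{winner}.

Let $0\le i<k$ and $b=b_i$. An \emph{item of level $i$} is a tuple $a=(g_1,\dots,g_b)$ of tokens for which the following sequence is strictly increasing:
\begin{equation}\label{eq:order}
\begin{aligned}
  &g_1(1),\dots,g_b(1),\quad g_1(2),\dots,g_b(2),\quad\dots,\quad g_1(i),\dots,g_b(i),\\
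  &g_1(i+1),\dots,g_1(k),\quad g_2(i+1),\dots,g_2(k),\quad\dots,\quad g_b(i+1),\dots,g_b(k).
\end{aligned}
\end{equation}
The first row is empty for $i=0$. In words, all tokens first toss $i$ coins, and then they complete their tosses one token after another. Let $D(a)$ be the set of these $kb_i$ times, the \emph{dates} of $a$. Every subset of $[T]$ of size $kb_i$ is the set of dates of exactly one item. Let $U$ consist of the items of all levels.

An item $a=(g_1,\dots,g_b)$ of level $i$ is \emph{active} if all its tokens have score at least $i$. For every active item $a$ and every winner $g_s$ among its tokens, the instance contains the request
\[
  \bigl(a,\;g_s(k),\;g_b(k)\bigr).
\]
There are no other requests. Let $\cD$ be the distribution of this random instance.

\begin{observation}\label{obs:causal}
Every policy for $\cD$ has the following properties.
\begin{enumerate}[(a)]
\item\label{it:causal} Its orders up to time $t$ are determined by the coins with dates at most $t$.
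\item\label{it:few} It orders each item $a$ at most $m$ times, and only during $[\min D(a),\max D(a)]$.
\end{enumerate}
\end{observation}

\begin{proof}
Whether an item of level $i$ is requested at time $g_s(k)$ depends on the coins of $g_s$ and on the first $i$ coins of its other tokens. By~\eqref{eq:order}, these coins have dates at most $g_s(k)$. This proves~\ref{it:causal}. An item has at most $b_i\le m$ requests, whose release times and deadlines are among its dates. Each order containing the item serves a pending request, which proves~\ref{it:few}.
\end{proof}

\subsection{The Cost Functions}\label{sec:costs}

Take an ordered tree in which every node of depth $i<k$ has $b_i$ children and every node of depth $k$ has $M$ children, which are leaves. Let $L_i$ be the number of leaves below a node of depth $i$. Thus $L_k=M$ and $L_i=b_iL_{i+1}$.

We build a list by traversing the tree in preorder. On reaching a node of depth $j\in[k]$, we append the pairs $(x,j)$ for all leaves $x$ below this node, from left to right. The list has length $N=kL_0$, which does not depend on $T$.

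Let $\cB$ be the family of all $N$-element subsets of $[T]$, and fix $B\in\cB$. Assign the elements of $B$ in increasing order to the entries of the list. Each leaf $x$ then defines a token whose $j$th date is the time assigned to $(x,j)$. These are the \emph{tokens of $B$}. They are pairwise disjoint, and we identify them with the leaves.

Let $v$ be a node of depth $i<k$. Choosing a token $g_s$ below the $s$th child of $v$ for each $s\in[b_i]$ gives an item of level $i$. Indeed, the first $i$ dates of these tokens are listed at their common ancestors, and the remaining dates are listed in the subtrees of the children, so~\eqref{eq:order} is increasing. We call these $L_{i+1}^{b_i}$ items the \emph{items at $v$}. Let $U_B$ be the set of items at all nodes. Each item of $U_B$ belongs to exactly one node.

The expected number of winners below a node of depth $i<k$ is
\begin{equation}\label{eq:h}
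  h_i=2^{-k}L_i=r\,2^{-i}L_{i+1}.
\end{equation}
Let $h=h_0$. For each $i<k$, summing $h_i$ over the nodes of depth $i$ gives $h$. An item $a$ of level $i$ has \emph{private weight}
\begin{equation}\label{eq:pi}
  \pi(a)=\pi_i=\frac{h_i}{k}\cdot\frac{2^{ib_i}}{L_{i+1}^{b_i}} .
\end{equation}
We define
\[
  f_B(S)=\mathbf{1}\{S\cap U_B\ne\emptyset\}+\sum_{a\in S\cap U_B}\pi(a).
\]
This is a coverage function with one resource for all items of $U_B$ and one further resource for each of them. We refer to the two terms as the \emph{shared} and the \emph{private} cost.

\begin{lemma}\label{lem:offline}
The schedule that orders each requested item once, at the release time of its last request, has expected $f_B$-cost at most $2h$ for every $B\in\cB$.
\end{lemma}

\begin{proof}
All requests for an item have the same deadline, so the schedule serves them in time. Items that are ordered at the same time form one order. An item of $U_B$ is ordered only at the last date of a winner among the tokens of $B$. The expected shared cost is therefore at most $h$.

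An item of level $i$ is active with probability $2^{-ib_i}$. By~\eqref{eq:pi}, the items at a node of depth $i$ have expected private cost at most $h_i/k$. Each of the $k$ levels thus contributes at most $h/k$.
\end{proof}

\subsection{Confinement}\label{sec:confinement}

From now on, probabilities refer to both the coins and the independent choice of the policy.

\begin{definition}\label{def:confined}
A random policy is \emph{confined} on $B\in\cB$ if there are pairwise disjoint intervals $J_t$, one for each $t\in B$, with $t\in J_t$, such that every item $a\in U_B$ satisfies
\[
  \Pr\Bigl[a\text{ is ordered at some time outside }\textstyle\bigcup_{t\in D(a)}J_t\Bigr]\le\delta .
\]
\end{definition}

\begin{lemma}\label{lem:confine}
There is a horizon $T\ge N$ with $\log^*T=O(m^3)$ such that every random policy for $\cD$ is confined on some $B\in\cB$.
\end{lemma}

\begin{proof}
Fix a random policy. For each level $i$ and each $j\in[kb_i-1]$, color the subsets of $[T]$ of size $kb_i+2$ as follows. Let $x<y$ be the elements of such a subset in positions $j+1$ and $j+2$. The other elements are the dates of a unique item $a$. The subset is \emph{heavy} if $a$ is ordered during $[x,y]$ with probability greater than $\delta/m$, and \emph{light} otherwise.

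There are at most $m^2$ colorings, each of subsets of size at most $m+2$. Let $q=m^2/\delta$ and $\ell=\max\{3N,\,m+2q\}$. Applying Theorem~\ref{thm:ramsey} to the colorings one after another gives a set $H\subseteq[T]$ of size $\ell$ on which each coloring is constant. The required $T$ depends only on $r$ and satisfies $\log^*T\le\log^*\ell+O(m^3)$. Since $N\le kMm^k$, this is $O(m^3)$.

We claim that every coloring is light on $H$. Suppose that the coloring for $(i,j)$ is heavy. Take the first $j$ elements of $H$, skip the next $2q$, and take the following $kb_i-j$. The elements taken are the dates of an item $a$. Pairing up consecutive skipped elements gives $q$ disjoint intervals, and $a$ is ordered in each of them with probability greater than $\delta/m$. The expected number of orders containing $a$ then exceeds $q\delta/m=m$. This contradicts Observation~\ref{obs:causal}\ref{it:few} and proves the claim.

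Let $y_1<\dots<y_{3N}$ be elements of $H$. Put $B=\{y_{3p-1}:p\in[N]\}$, and for $t=y_{3p-1}$ let $J_t$ be the open interval $(y_{3p-2},y_{3p})$. Consider an item $a\in U_B$ and two consecutive dates $y_{3p-1}<y_{3p'-1}$ of $a$. The times between these dates that lie in neither of their two intervals form the interval $[y_{3p},y_{3p'-2}]$. Its endpoints are distinct elements of $H$ strictly between the two dates. By the claim, $a$ is ordered during this interval with probability at most $\delta/m$. There are fewer than $m$ pairs of consecutive dates, and $a$ is never ordered before its first date or after its last. A union bound completes the proof.
\end{proof}

\subsection{The Cost of a Confined Policy}\label{sec:lower}

Fix a random policy that is confined on $B$, together with the intervals $J_t$. A token $g$ of $B$ is \emph{used} if the policy orders some item of $U_B$ at a time in $\bigcup_{t\in g}J_t$. The tokens of $B$ are disjoint and so are the intervals. Hence the shared cost under $f_B$ is at least the number of used tokens.

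For a node $v$ of depth $i<k$, let $P_v$ be the private cost that the policy pays for the items at $v$. Let $O_v$ be the number of used tokens below $v$ whose score is exactly $i$.

\begin{lemma}\label{lem:node}
Every node $v$ of depth $i<k$ satisfies $\E[P_v+O_v]\ge h_i/(22r)$.
\end{lemma}

\begin{proof}
Write $b=b_i$ and $L=L_{i+1}$. For the analysis, draw an item $a=(g_1,\dots,g_b)$ uniformly from the $L^b$ items at $v$, independently of the coins and the policy. Its tokens are independent, and $g_j$ is uniform among the $L$ tokens below the $j$th child of $v$.

For $s\in[b-1]$, let $R_s$ be the event that $a$ is requested at time $g_s(k)$. Then
\[
  \Pr[R_s]=2^{-ib}\cdot2^{-(k-i)}=2^{-ib}\,\frac rb .
\]
Let $W_s\subseteq R_s$ be the event that the policy skips this request, meaning that it does not order $a$ during
\[
  I_s=\bigl[g_s(k),\;g_{s+1}(i+1)\bigr).
\]
By~\eqref{eq:order}, the intervals $I_1,\dots,I_{b-1}$ are pairwise disjoint.

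\medskip
\emph{Case 1: $\Pr[W_s]\le\Pr[R_s]/2$ for all $s\in[b-1]$.}
The expected number of orders containing $a$ is at least
\[
  \sum_{s=1}^{b-1}\Pr[R_s\setminus W_s]\;\ge\;\frac{b-1}{2}\cdot2^{-ib}\,\frac rb\;\ge\;2^{-ib}\,\frac r4 .
\]
Multiplying by $L^b\pi_i$ and using~\eqref{eq:pi} gives $\E[P_v]\ge h_ir/(4k)=h_i/(4r)$.

\medskip
\emph{Case 2: $\Pr[W_s]>\Pr[R_s]/2$ for some $s\in[b-1]$.}
Fix such an $s$, and let $Y$ be the event that coin $i+1$ shows tails for each of $g_{s+1},\dots,g_b$. Condition on $a$ and on the policy. By Observation~\ref{obs:causal}\ref{it:causal} and its proof, $R_s$ and $W_s$ are determined by coins with dates before $g_{s+1}(i+1)$. The coins that determine $Y$ have dates at least $g_{s+1}(i+1)$. Thus $Y$ is conditionally independent of both events, and its conditional probability is always $2^{-(b-s)}$. With $\alpha=\Pr[R_s\cap Y]$, we obtain
\begin{equation}\label{eq:skip}
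  \Pr[W_s\cap Y]\ge\alpha/2 .
\end{equation}

We next describe $R_s\cap Y$ token by token. Let $C_j$ be the set of tokens below the $j$th child of $v$ whose score is at least $i$ if $j<s$, equal to $k$ if $j=s$, and equal to $i$ if $j>s$. Then $R_s\cap Y$ occurs exactly when $g_j\in C_j$ for all $j\in[b]$. Each token below the $j$th child lies in $C_j$ independently with probability
\[
  \alpha_j=\begin{cases}2^{-i}&\text{if }j<s,\\ 2^{-k}&\text{if }j=s,\\ 2^{-i-1}&\text{if }j>s.\end{cases}
\]
In particular, $\alpha=\prod_j\alpha_j\ge2^{-kb}\ge2^{-m}=8\delta$.

Let $F$ be the event that $g_j\in C_j$ for all $j$ and at least one of $g_{s+1},\dots,g_b$ is used. We bound its probability from below and from above.

On $W_s$, the skipped request is served by an order for $a$ at some time $t'\ge g_{s+1}(i+1)$. By confinement, outside an event of probability at most $\delta$, we have $t'\in J_t$ for some $t\in D(a)$. This forces $t\ge g_{s+1}(i+1)$, since otherwise $J_t$ would contain $g_{s+1}(i+1)$ and meet the interval of that date. By~\eqref{eq:order}, the date $t$ belongs to one of $g_{s+1},\dots,g_b$, and this token is used. Together with~\eqref{eq:skip}, this gives
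\begin{equation}\label{eq:Flower}
  \Pr[F]\ge\alpha/2-\delta .
\end{equation}

For the upper bound, call the coins \emph{typical} if $|C_j|\le(1+1/b)\alpha_jL$ for all $j$. Each $|C_j|$ is binomial with mean $\alpha_jL\ge2^{-k}M$. By Chebyshev's inequality, the coins fail to be typical with probability at most
\[
  \sum_{j=1}^b\frac{b^2}{\alpha_jL}\le\frac{b^32^k}{M}\le\frac{m^4}{M}=\delta .
\]
Now condition on typical coins and on the policy. This fixes the sets $C_j$ and the used tokens, and only $a$ remains random. For $j>s$, let $o_j$ be the number of used tokens in $C_j$. These tokens have score exactly $i$, so $\sum_{j>s}o_j\le O_v$. By a union bound, the conditional probability of $F$ is at most
\[
  \sum_{j>s}\frac{o_j}{L}\prod_{j'\ne j}\frac{|C_{j'}|}{L}
  \;\le\;\Bigl(1+\frac1b\Bigr)^{b}\sum_{j>s}\frac{o_j}{L}\cdot\frac{\alpha}{\alpha_j}
  \;\le\;e\,\alpha\,2^{i+1}\,\frac{O_v}{L}.
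\]
Hence $\Pr[F]\le\delta+e\alpha2^{i+1}\E[O_v]/L$. Comparing this with~\eqref{eq:Flower} and using $2\delta\le\alpha/4$ and~\eqref{eq:h}, we conclude that
\[
  \E[O_v]\;\ge\;\frac{2^{-i}L}{8e}\;=\;\frac{h_i}{8e\,r}\;\ge\;\frac{h_i}{22r}.\qedhere
\]
\end{proof}

\subsection{Summing over the Levels}

\begin{proof}[Proof of Theorem~\ref{thm:hard}]
Take $T$ from Lemma~\ref{lem:confine}, the distribution $\cD$ from Section~\ref{sec:requests}, and the family $(f_B)_{B\in\cB}$ from Section~\ref{sec:costs}. Lemma~\ref{lem:offline} gives condition~\ref{it:offline} of Definition~\ref{def:hard} with $\lambda=2h$.

For condition~\ref{it:online}, consider a random policy and a set $B$ on which it is confined. A token of score $i$ can contribute to $O_v$ only if $v$ is its ancestor of depth $i$. Thus $\sum_vO_v$ is at most the number of used tokens, and hence at most the shared cost. The private cost equals $\sum_vP_v$. Both sums range over the nodes of depth less than $k$. By Lemma~\ref{lem:node}, each depth contributes at least $h/(22r)$ in expectation. The expected $f_B$-cost of the random policy is therefore at least
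\[
  k\cdot\frac{h}{22r}=\frac{rh}{22}=\frac{r}{44}\,\lambda .\qedhere
\]
\end{proof}

\section{Quantitative Bounds and Extensions}

We first estimate the size of the construction and then give the reductions to matroid rank functions and to delay costs.

\subsection{Parameter Bounds}\label{sec:parameters}

\begin{proof}[Proof of Theorem~\ref{thm:quant}]
For a given $r$, Lemma~\ref{lem:combine} and Theorem~\ref{thm:hard} yield a function $\sum_B\nu_Bf_B$ with lower bound $r/88$. By~\eqref{eq:h} and~\eqref{eq:pi}, all its weights become integers after multiplication by
\[
  Z=k\,2^k\prod_{i=0}^{k-1}L_{i+1}^{b_i}.
\]
We then replace each resource of weight $w$ by $w$ resources of weight $1$. Neither step changes the ratio.

An item is determined by its dates, so there are at most $2^T$ items and at most $m2^T$ requests. We have $\sum_B\nu_B\le2^{T+1}$, and~\eqref{eq:pi} gives $f_B(U)\le1+2^mh$. The number of resources is thus at most $Z\,2^{T+1}(1+2^mh)$. Since $k$, $m$, and $L_0$ are at most $T$, all these quantities are bounded by $2^{T^{O(1)}}$.

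Lemma~\ref{lem:confine} gives $\log^*T=O(m^3)$, and $m=r^32^{r^2}$. Hence there is an absolute constant $C$ such that the horizon and the numbers of items, resources, and requests all have iterated logarithm at most $2^{Cr^2}$. For large $n$, choose the largest $r$ with $2^{Cr^2}<\log^*n$. Then all four quantities are less than $n$, and $r=\Theta(\sqrt{\log\log^*n})$.
\end{proof}

\subsection{Matroid Rank Functions}

A bipartite graph between items and resources defines a \emph{transversal matroid}, in which the rank of a set of items is the size of a largest matching between this set and the resources. We replace each item by so many copies that an algorithm gains nothing from ordering them separately.

\begin{proof}[Proof of Theorem~\ref{thm:matroid}]
Take the unit-weight coverage function $f$ and the distribution $\cD$ from Section~\ref{sec:parameters}, and let $w$ be the number of resources. Create $Tw$ copies of each item, and make each copy adjacent to the resources that the item uses. Let $f'$ be the rank function of the resulting transversal matroid. Transform an instance $I$ into $I'$ by replacing every request with one request for each copy of its item, with the same release time and deadline.

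The set of all copies of the items in $S$ has rank at most $f(S)$. Therefore $\OPT_{f'}(I')\le\OPT_f(I)$.

Now let $A'$ be a deterministic online algorithm for $f'$. By Observation~\ref{obs:policy}, we may assume that it is a policy. Define an online algorithm $A$ for $f$ that simulates $A'$ on $I'$. At time $t$, it orders the set $S_t$ of items of which $A'$ orders at least $w$ copies. The window of a request contains at most $T$ integer times, and $A'$ orders all $Tw$ copies within it. At one of these times it orders at least $w$ copies, so $A$ serves the request. Moreover, the resources used by $S_t$ can be matched greedily to distinct copies in the order of $A'$, because each has at least $w$ neighbors there. This order therefore costs at least $f(S_t)$, and $\cost_f(A,I)\le\cost_{f'}(A',I')$.

The lower bound $r/88$ thus holds for $f'$ and the distribution of $I'$. The number of copies is again at most $2^{T^{O(1)}}$, so we can choose $r$ as in Section~\ref{sec:parameters}.
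\end{proof}

\subsection{Linear Delay}

We spread the time steps geometrically. Waiting until a deadline then costs almost nothing, while waiting one step longer costs at least as much as any order.

\begin{proof}[Proof of Theorem~\ref{thm:delay}]
Let $f$ and $\cD$ be a cost function and distribution from one of the two preceding proofs, with horizon $T$ and lower bound $\rho=r/88$. Let $Q$ bound the number of requests in an instance. Choose $\varepsilon>0$ with $\varepsilon Q\le\E[\OPT_f(I)]$ and an integer $K\ge2$ with $\varepsilon(K-1)\ge f(U)$. Put $\tau_t=\varepsilon K^{t-T}$ for $t\in[T+1]$.

Transform an instance $I$ into an instance $I'$ with delay by replacing each request $(a,t,d)$ with a bundle of $K^{T-d}$ requests for $a$, all released at time $\tau_t$. If the bundle is served by time $\tau_d$, its total delay is at most $K^{T-d}\tau_d=\varepsilon$. If it is not served before $\tau_{d+1}$, its total delay is at least
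\[
  K^{T-d}(\tau_{d+1}-\tau_d)=\varepsilon(K-1)\ge f(U).
\]

Some optimal schedule for $I$ uses only times in $[T]$. Moving its orders from $t$ to $\tau_t$ gives a solution for $I'$ of cost at most $\OPT_f(I)+\varepsilon Q$. The expected optimum with delay is therefore at most $2\,\E[\OPT_f(I)]$.

Let $A'$ be a deterministic online algorithm for delay. Define an online algorithm $A$ for deadlines as follows. At time $t$, it passes the new bundles to $A'$, simulates $A'$ during $[\tau_t,\tau_{t+1})$, and orders the union of the sets that $A'$ orders. If this would leave a request with deadline $t$ unserved, it orders all of $U$ instead. In that event, $A'$ pays delay at least $f(U)$ for the bundle of this request, and different times $t$ charge different bundles. By subadditivity, the cost of $A$ on $I$ is at most the cost of $A'$ on $I'$.

The expected cost of $A'$ is hence at least $\rho\cdot\E[\OPT_f(I)]$. This is positive and at least $\rho/2$ times the expected optimum with delay. The reduction changes neither the items nor the cost function, so the theorem follows.
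\end{proof}

\section*{AI Declaration}

This paper, including its proofs, was written by Claude, an AI system.

\begin{thebibliography}{AAABN09}

\bibitem[AAABN09]{AAABN09} N.~Alon, B.~Awerbuch, Y.~Azar, N.~Buchbinder, and J.~Naor. The online set cover problem. \emph{SIAM Journal on Computing}, 2009.

\bibitem[ACKPZ26]{ACKPZ26} S.~Ahmadian, S.~Chawla, R.~Kumar, M.~Purohit, and S.~Zhang. Multi-level aggregation via dual fitting: An $O(D)$-competitive algorithm. arXiv:2608.04258, 2026.

\bibitem[ACKT20]{ACKT20} Y.~Azar, A.~Chiplunkar, S.~Kutten, and N.~Touitou. Set cover with delay -- clairvoyance is not required. In \emph{ESA}, 2020.

\bibitem[ALMM19]{ALMM19} N.~Alon, R.~Livni, M.~Malliaris, and S.~Moran. Private PAC learning implies finite Littlestone dimension. In \emph{STOC}, 2019.

\bibitem[AT20]{AT20} Y.~Azar and N.~Touitou. Beyond tree embeddings -- a deterministic framework for network design with deadlines or delay. In \emph{FOCS}, 2020.

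\bibitem[BBB+20]{BBB20} M.~Bienkowski, M.~B\"ohm, J.~Byrka, M.~Chrobak, C.~D\"urr, L.~Folwarczn\'y, \L.~Je\.z, J.~Sgall, N.~K.~Thang, and P.~Vesel\'y. Online algorithms for multilevel aggregation. \emph{Operations Research}, 2020.

\bibitem[BBB+21]{BBB21} M.~Bienkowski, M.~B\"ohm, J.~Byrka, M.~Chrobak, C.~D\"urr, L.~Folwarczn\'y, \L.~Je\.z, J.~Sgall, N.~K.~Thang, and P.~Vesel\'y. New results on multi-level aggregation. \emph{Theoretical Computer Science}, 2021.

\bibitem[BBC+14]{BBC14} M.~Bienkowski, J.~Byrka, M.~Chrobak, \L.~Je\.z, D.~Nogneng, and J.~Sgall. Better approximation bounds for the joint replenishment problem. In \emph{SODA}, 2014.

\bibitem[BFNT17]{BFNT17} N.~Buchbinder, M.~Feldman, J.~Naor, and O.~Talmon. $O(\mathrm{depth})$-competitive algorithm for online multi-level aggregation. In \emph{SODA}, 2017.

\bibitem[BKL+13]{BKL13} N.~Buchbinder, T.~Kimbrel, R.~Levi, K.~Makarychev, and M.~Sviridenko. Online make-to-order joint replenishment model: Primal-dual competitive algorithms. \emph{Operations Research}, 2013.

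\bibitem[BNSV15]{BNSV15} M.~Bun, K.~Nissim, U.~Stemmer, and S.~Vadhan. Differentially private release and learning of threshold functions. In \emph{FOCS}, 2015.

\bibitem[BO20]{BO20} T.~Bosman and N.~Olver. Improved approximation algorithms for inventory problems. In \emph{IPCO}, 2020.

\bibitem[CELS16]{CELS16} M.~Cheung, A.~N.~Elmachtoub, R.~Levi, and D.~B.~Shmoys. The submodular joint replenishment problem. \emph{Mathematical Programming}, 2016.

\bibitem[CKU22]{CKU22} R.~Chen, J.~Khatkar, and S.~W.~Umboh. Online weighted cardinality joint replenishment problem with delay. In \emph{ICALP}, 2022.

\bibitem[CPSV18]{CPSV18} R.~A.~Carrasco, K.~Pruhs, C.~Stein, and J.~Verschae. The online set aggregation problem. In \emph{LATIN}, 2018.

\bibitem[DGS01]{DGS01} D.~R.~Dooly, S.~A.~Goldman, and S.~D.~Scott. On-line analysis of the TCP acknowledgment delay problem. \emph{Journal of the ACM}, 2001.

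\bibitem[ELP+24]{ELP24} T.~Ezra, S.~Leonardi, M.~Paw\l{}owski, M.~Russo, and S.~W.~Umboh. Universal optimization for non-clairvoyant subadditive joint replenishment. In \emph{APPROX/RANDOM}, 2024.

\bibitem[ER52]{ER52} P.~Erd\H{o}s and R.~Rado. Combinatorial theorems on classifications of subsets of a given set. \emph{Proceedings of the London Mathematical Society}, 1952.

\bibitem[LPZ26]{LPZ26} R.~Levi, G.~Perakis, and E.~Zhang. Approximation algorithms for inventory problems with decomposable submodular ordering costs. arXiv:2607.21858, 2026.

\bibitem[LRLT26]{LRLT26} T.~Lu, R.~Ren, S.~Liu, and K.~Tang. Online multi-level aggregation and subadditive batching with maximum delay. arXiv:2608.06796, 2026.

\bibitem[LUX23]{LUX23} N.~M.~Le, S.~W.~Umboh, and N.~Xie. The power of clairvoyance for multi-level aggregation and set cover with delay. In \emph{SODA}, 2023.

\bibitem[NS16]{NS16} V.~Nagarajan and C.~Shi. Approximation algorithms for inventory problems with submodular or routing costs. \emph{Mathematical Programming}, 2016.

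\bibitem[Ram30]{Ram30} F.~P.~Ramsey. On a problem of formal logic. \emph{Proceedings of the London Mathematical Society}, 1930.

\bibitem[TL25]{TL25} A.~Turoczy and Y.-S.~Lin. Improved and parameterized algorithms for online multi-level aggregation: A memory-based approach. arXiv:2511.23211, 2025.

\bibitem[Tou21]{Tou21} N.~Touitou. Nearly-tight lower bounds for set cover and network design with deadlines/delay. In \emph{ISAAC}, 2021.

\bibitem[Yao81]{Yao81} A.~C.-C.~Yao. Should tables be sorted? \emph{Journal of the ACM}, 1981.

\end{thebibliography}

\end{document}
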